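\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryA}{Corollary A1}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\MST}{\operatorname{MST}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\title[Edge correlations in random minimum spanning trees]
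  {Edge correlations in random minimum spanning trees:\\
  a universal factor below $7/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of a finite connected multigraph i.i.d.\ atomless weights, and let
$T$ be the minimum spanning tree. Answering a question of Lyons, Gupta showed
that two distinct edges lie in $T$ together with probability at most $8$ times
the product of their marginals. We prove that
\[
\PP(e,f\in T)\;\le\;1.1634\,\PP(e\in T)\,\PP(f\in T).
\]
The proof writes the covariance as an integral along Kruskal's algorithm and
then conditions on the minimum spanning tree of $G/\{e,f\}$, which reduces the
graph to a triangle. The bound extends to exponential weights with arbitrary
rates, and to free and wired minimal spanning forests. We also show that the
optimal constant exceeds $1.0049$, and that it is unchanged if one allows only
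simple graphs and arbitrarily small marginals. Its exact value remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a finite connected multigraph, possibly with loops, and let the
weights $w(g)$, $g\in E$, be independent with a common atomless law. The minimum
spanning tree $T=\MST(G)$ is almost surely unique, and its distribution is the
same for every such law. For distinct edges $e,f$ put
\[
p_e=\PP(e\in T),\qquad p_{ef}=\PP(e,f\in T).
\]
The inequality $p_{ef}\le p_ep_f$, which holds for the uniform spanning tree,
can fail here, as Lyons, Peres and Schramm showed \cite[\S5]{LPS}. Lyons asked,
in a question recorded by Tang and Zhang \cite{TZ}, whether it holds up to a
universal factor. Write $C_*$ for the least constant such that
$p_{ef}\le C_*\,p_ep_f$ for all $G$, $e$ and $f$.

\subsection{A universal factor below $7/6$}

Gupta \cite{G} answered the question by proving
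\[
1.004756\ldots=\frac{13938405}{13872419}\;\le\;C_*\;\le\;8,
\]
and obtained the factor $2+o(1)$ when both marginals tend to zero. We know of no
later improvement. For uniform forests and for weighted bases of matroids, Hodge
theory and Lorentzian polynomials give the factor $2$ \cite{HSW,BH}, and Tang
and Zhang \cite{TZ2} recently reached $10/9$ for uniform connected subgraphs.
Those results concern different measures and are not used here.

\begin{theoremA}
For every finite connected multigraph with i.i.d.\ atomless edge weights and
every two distinct edges $e,f$,
\[
p_{ef}\;\le\;(1+c_0)\,p_ep_f,\qquad
c_0=\frac{(8-\log3)\log3}{16\,(4-\log3)}=0.1633\ldots<\frac16 .
\]
\end{theoremA}

The proof is in \S\ref{sec:universal} and requires no machine computation.

\begin{corollaryA}
The inequality of Theorem A also holds
\begin{enumerate}
\item[(i)] when the weights are independent exponential variables with arbitrary
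positive rates;
\item[(ii)] for the free and the wired minimal spanning forest of any infinite,
connected, locally finite graph.
\end{enumerate}
\end{corollaryA}

Part (ii) answers the question on wired forests in \cite[\S7]{G}. In part (i)
some restriction on the laws is necessary, since for general independent weights
the ratio is unbounded \cite[Theorem C]{G}.

\subsection{The optimal constant}

Gupta \cite[\S7]{G} poses two separate problems, one for $C_*$ and one for the
best constant over simple graphs. They have the same answer.

\begin{theoremB}
For every $\varepsilon>0$, the constant $C_*$ is the supremum of
$p_{ef}/(p_ep_f)$ over finite connected simple graphs and distinct edges with
$p_e,p_f<\varepsilon$. Moreover,
\[
1.0049\;<\;C_*\;<\;1.1634 .
\]
\end{theoremB}

The lower bound comes from reweighting Gupta's three-hub graph and is only
slightly better than the earlier one. We do not determine $C_*$, and we do not
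claim that either bound is sharp. Corollary A1 and Theorem B are proved in
\S\ref{sec:examples}.

\subsection{The idea of the proof}

Take exponential weights and contract each edge when its clock rings. Then $p_e$
is the expected time at which $e$ becomes a loop, and $p_{ef}$ is the expected
product of two similar times. As in \cite{G}, a connection time has a
new-better-than-used property, and with the exact formula for $p_{ef}$ this
already gives the factor $2$.

To go further we compute the covariance with the generator of the contraction
process. Identities of this kind were used by Aldous \cite{A} to bound the
variance of hitting times of increasing set-valued chains. Positive covariance
arises only from edges $g$ that might become parallel to $e$ and might instead
become parallel to $f$. The time during which $e$ and $f$ are parallel to each
other contributes negatively, much as the corresponding event does in the
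deletion identity for the random-cluster model \cite{CR,TZ2}.

Next we condition on the minimum spanning tree of $G/\{e,f\}$. Contracting that
tree leaves three vertices, and every other edge is an exponential clock that
starts at a known time. The two possible fates of $g$ exclude each other, so
Cauchy--Schwarz bounds its contribution by a geometric mean of one quantity for
$e$ and one for $f$. After summing over $g$, each of these is controlled by a
deterministic inequality with constant $\frac14\log3$. That inequality produces
a second moment where we need a squared mean. We pay for the difference with a
variance term kept back in the Cauchy--Schwarz step.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The contraction chain}

From now on the weights are $\mathrm{Exp}(1)$ unless stated otherwise. For
$Y\subseteq E$, the \emph{quotient} $G/Y$ is formed by identifying the two ends
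of each edge of $Y$. No edge is deleted, so the edges of $Y$ become loops. For a
quotient $H$ with i.i.d.\ $\mathrm{Exp}(1)$ weights, put
\[
H(t)=H/\{g:w(g)\le t\}.
\]
By lack of memory this is a Markov chain, absorbed at the one-vertex quotient,
with generator
\[
\cL\varphi(H)=\sum_{g\in E}\bigl(\varphi(H/g)-\varphi(H)\bigr).
\]
Hence, for functions $\varphi,\psi$ vanishing at the one-vertex quotient,
\begin{equation}
\label{eq:dynkin}
-\cL\varphi=\psi\iff
\varphi(H)=\E\int_0^\infty\psi(H(t))\,dt\quad\text{for all }H .
\end{equation}

Write $g\parallel h$ if $g$ and $h$ are non-loops with the same ends, allowing
$g=h$. For a property $\mathcal P$ of quotients, let $\langle\mathcal P\rangle$
be the expected total time for which $H(t)$ has that property, regarded as a
function of the initial state $H$. Fix $e\ne f$ and define
\begin{gather*}
\alpha=\langle e\text{ is not a loop}\rangle,\qquad
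\beta=\langle f\text{ is not a loop}\rangle,\qquad
\delta=\langle e\parallel f\rangle,\\
x_g=\langle e\parallel g\rangle,\qquad y_g=\langle f\parallel g\rangle .
\end{gather*}
Using the same weights on $H$ and $H/g$ gives $(H/g)(t)=H(t)/g$. Contracting $g$
turns a non-loop $e$ into a loop exactly when $e\parallel g$. Together with
\eqref{eq:dynkin}, this shows that
\begin{equation}
\label{eq:x}
\alpha(H)-\alpha(H/g)=x_g(H),\qquad
\sum_gx_g(H)=1\quad\text{if $e$ is not a loop in $H$},
\end{equation}
and likewise for $\beta$ and $y_g$.

\subsection{Inclusion probabilities as expected times}

Let $A$ be the time at which $e$ becomes a loop in $H(t)/f$, and $B$ the time at
which $f$ becomes a loop in $H(t)/e$. Put
\[
\alpha'=\E A=\alpha-\delta,\qquad \beta'=\E B=\beta-\delta,\qquad
\gamma=\E[AB].
\]
Since $\alpha'(H)=\alpha(H/f)$, equation \eqref{eq:x} gives
\begin{equation}
\label{eq:xprime}
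\alpha'(H)-\alpha'(H/g)=x'_g(H):=x_g(H/f)\ge0 .
\end{equation}
The same holds for $\beta'$, with $y'_g(H):=y_g(H/e)$.

\begin{lemma}
\label{lem:times}
We have $p_e=\alpha(G)$, $p_f=\beta(G)$ and $p_{ef}=\gamma(G)$.
\end{lemma}

\begin{proof}
By Kruskal's rule, an edge is in $T$ exactly when its ends are not joined by
lighter edges. So $e\in\MST(G/f)$ implies $e\in T$. Also, if $f\in T$ then
$T\setminus\{f\}=\MST(G/f)$. Therefore $e,f\in T$ if and only if
$e\in\MST(G/f)$ and $f\in\MST(G/e)$.

Let $A_0\in[0,\infty]$ be the first time at which edges other than $e$ join the
ends of $e$ in $G/f$, and define $B_0$ symmetrically. The pair $(A_0,B_0)$ is
independent of $(w(e),w(f))$. The last event is $\{w(e)<A_0,\ w(f)<B_0\}$, while
$A=w(e)\wedge A_0$ and $B=w(f)\wedge B_0$. For an $\mathrm{Exp}(1)$ variable $w$
we have $\PP(w<s)=\E[w\wedge s]$. Conditioning on $(A_0,B_0)$ now gives
$p_{ef}=\E[AB]$. The same identity, applied to one edge in $G$, gives the
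marginals.
\end{proof}

Call $H$ \emph{free} if $e$ and $f$ are neither loops nor parallel in $H$. The
chain is free exactly until the time $D=A\wedge B$. The identity
$AB=\int_0^D(A-t+B-t)\,dt$ and the Markov property give
\begin{equation}
\label{eq:gamma}
\gamma(H)=\E\int_0^D(\alpha'+\beta')(H(t))\,dt .
\end{equation}
Both $A$ and $B$ are increasing functions of the weights, and $\alpha',\beta'$
do not increase under contraction. Harris's inequality \cite{Harris} and
\eqref{eq:gamma} therefore yield
\begin{equation}
\label{eq:two}
\alpha'\beta'\;\le\;\gamma\;\le\;(\alpha'+\beta')\,\E D .
\end{equation}
As $\E D\le\alpha'\wedge\beta'$, we already have $C_*\le2$.

\section{A universal factor below \texorpdfstring{$7/6$}{7/6}}
\label{sec:universal}

If $G$ is not free then $p_{ef}=0$, so we assume that $G$ is free. Throughout
this section,
\[
\kappa=\tfrac14\log3 .
\]

\subsection{The covariance along Kruskal's algorithm}

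An edge is \emph{remote} in $H$ if it is not a loop in $H/\{e,f\}$. Put
\[
\xi_g=\langle e\parallel g\text{ and }e\nparallel f\rangle,\qquad
\eta_g=\langle f\parallel g\text{ and }e\nparallel f\rangle,\qquad
\Gamma=\gamma-\alpha\beta+\delta^2 .
\]

\begin{lemma}[only remote edges contribute]
\label{lem:cov}
We have
\[
\Gamma(G)\;\le\;\E\int_0^D\ \sum_{g\text{ remote in }G(t)}
(\xi_g\eta_g)(G(t))\,dt .
\]
\end{lemma}

\begin{proof}
If $H$ is not free then $\gamma=0$ and $\alpha\beta=\delta^2$, so $\Gamma(H)=0$.
Quotients of such an $H$ are not free either, so $\cL\Gamma(H)=0$.

Let $H$ be free. By \eqref{eq:dynkin}, \eqref{eq:x} and \eqref{eq:gamma},
\[
-\cL\gamma=\alpha+\beta-2\delta,\qquad
-\cL(\alpha\beta)=\alpha+\beta-\sum_gx_gy_g,\qquad \cL\delta=0 .
\]
The last identity implies $\cL(\delta^2)=\sum_g(\delta(H/g)-\delta(H))^2$. Using
$\sum_g(x_g+y_g)=2$, we obtain $-\cL\Gamma=\sum_gn_g$, where
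\[
n_g=x_gy_g-\delta\,(x_g+y_g)-\bigl(\delta(H/g)-\delta(H)\bigr)^2 .
\]
Let $z_g=\langle e\parallel f\text{ and }e\parallel g\rangle$. Then
$z_g\le\delta$, $x_g=\xi_g+z_g$ and $y_g=\eta_g+z_g$. Consequently
\[
x_gy_g-\delta(x_g+y_g)\le x_gy_g-z_g(x_g+y_g)=\xi_g\eta_g-z_g^2,
\]
and so
\begin{equation}
\label{eq:ng}
n_g\le\xi_g\eta_g-\bigl(\delta(H/g)-\delta(H)\bigr)^2 .
\end{equation}

By \eqref{eq:dynkin}, it remains to show that $n_g\le0$ when $g$ is not remote.
If $g$ is a loop, or is parallel to $e$ or to $f$, then $\xi_g\eta_g=0$.
Otherwise $e,f,g$ form a triangle. Put $d=\E D$. In $H(t)$, we have
$e\parallel g$ exactly when $f$ is a loop and $e$ is not, that is, when
$B\le t<A$. Hence $\xi_g=\alpha'-d$, and similarly $\eta_g=\beta'-d$. Moreover,
$e\parallel f$ in $H(t)/g$ exactly when either $t<D$ or $e\parallel f$ in
$H(t)$. Thus $\delta(H/g)-\delta(H)=d$. By \eqref{eq:ng} and \eqref{eq:two},
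\[
n_g\le(\alpha'-d)(\beta'-d)-d^2=\alpha'\beta'-d\,(\alpha'+\beta')\le0 .
\qedhere
\]
\end{proof}

\subsection{Reduction to a triangle}

Let $H$ be free and let $F=\MST(H/\{e,f\})$. Let $\sigma_g$ be the time at which
$g$ becomes a loop in $H(t)/\{e,f\}$. Thus $g$ is remote in $H(t)$ exactly when
$t<\sigma_g$. Put $F_t=\{g\in F:w(g)\le t\}$. Let $\cG_t$ be the $\sigma$-field
generated by $F_t$ and the weights of its edges, and let $\cG=\cG_\infty$.

The graph $H/F$ has three vertices, and $e,f$ form a path on them. Its non-loop
edges fall into three classes: $\cC_1$ consists of those parallel to $e$,
$\cC_2$ of those parallel to $f$, and $\cC_3$ of the rest. Let $X_i$ be the
least weight in $\cC_i$, with $X_3=\infty$ if $\cC_3$ is empty. Define
\[
S_i(t)=\exp\Bigl(-\sum_{g\in\cC_i}(t-\sigma_g)_+\Bigr)\quad(i=1,2,3),\qquad
R_i(t)=\int_t^\infty S_i(s)S_3(s)\,ds\quad(i=1,2).
\]
Each $S_i$ is nonincreasing and log-concave, with $S_i(0)=1$. Since
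$\sigma_e=\sigma_f=0$, we have $R_i\le S_i\le\exp(-t)$ for $i=1,2$.

\begin{lemma}
\label{lem:triangle}
For every free $H$ the following hold, together with the statements obtained by
exchanging $e$ and $f$.
\begin{enumerate}
\item[(i)] Given $\cG$, the variables $X_1,X_2,X_3$ are independent, and
$\PP(X_i>t\mid\cG)=S_i(t)$.
\item[(ii)] $A=X_1\wedge X_3$. We have $e\parallel g$ in $H(t)/f$ if and only if
$g\in\cC_1\cup\cC_3$ and $\sigma_g\le t<A$. We have $e\parallel g$ and
$e\nparallel f$ in $H(t)$ if and only if, in addition, $g\in\cC_1$ or
$X_2\le t$.
\item[(iii)] On $\{D>t\}$ we have $H(t)=H/F_t$.
\item[(iv)] The quotient $H/F_t$ is free, its remote edges are those with
$\sigma_g>t$, and each $S_i(t)$ is $\cG_t$-measurable. Given $\cG_t$, the
classes $\cC_i$ and the times $(\sigma_g-t)_+$ have the law of the classes and
times constructed from $H/F_t$. The corresponding survival functions are
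$S_i(t+\cdot)/S_i(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\notin F$, the time $\sigma_g$ is the largest weight on the path of $F$
joining the ends of $g$ in $H/\{e,f\}$, or $0$ if that path is empty. A given
weighted tree is the minimum spanning tree exactly when every other edge is
heavier than this threshold. So, given $\cG$, the variables $w(g)-\sigma_g$ with
$g\notin F$ are independent and $\mathrm{Exp}(1)$. This proves (i).

For the other parts we use the following observation. Let $H'$ be a quotient,
and let $F'$ be a forest in $H'/\{e,f\}$. A cycle of $H'$ made of non-remote
edges and edges of $F'$ contains no edge of $F'$, because contracting $e$ and
$f$ turns the non-remote edges into loops. Hence
\begin{equation}
\label{eq:acyclic}
\text{a set of non-remote edges is acyclic in $H'$ iff it is acyclic in
$H'/F'$.}
\end{equation}
This applies with $F'=F\setminus F_t$ and with $H'$ equal to $H(t)$ or $H/F_t$.

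If $\sigma_g>t$, then $g$ is not parallel to $e$ in $H(t)$ or in $H(t)/f$. If
$\sigma_g\le t$, then by \eqref{eq:acyclic} all the relations in (ii) can be
read in $(H/F)(t)$. That graph is a triangle whose $i$th side has been
contracted exactly when $X_i\le t$, and (ii) follows by inspection. In
particular $D=X_1\wedge X_2\wedge X_3$.

Suppose $D>t$, and let $g\notin F$ have $w(g)\le t$. Then $\sigma_g\le t$, and
$g$ belongs to none of the three classes. So $g$ is a loop in $H/F$, and hence
in $H/F_t$ by \eqref{eq:acyclic}. This proves (iii).

Finally, $(H/F_t)/\{e,f\}=H(t)/\{e,f\}$, which identifies the remote edges. By
\eqref{eq:acyclic}, the quotient $H/F_t$ is free and determines the class of
every edge with $\sigma_g\le t$. It follows that $S_i(t)$ is $\cG_t$-measurable.
Given $\cG_t$, the remote edges have independent weights $t+\mathrm{Exp}(1)$,
and $F\setminus F_t$ is the minimum spanning tree of $(H/F_t)/\{e,f\}$ for those
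weights. This proves (iv).
\end{proof}

Parts (i) and (ii) give
\begin{equation}
\label{eq:xrep}
\alpha'=\E\,R_1(0),\qquad
x'_g=\E\bigl[\one_{\{g\in\cC_1\cup\cC_3\}}R_1(\sigma_g)\bigr].
\end{equation}

\subsection{The contribution of one edge}

For free $H$, define
\[
m_g=\E\Bigl[\one_{\{g\in\cC_1\cup\cC_3\}}
\frac{R_1(\sigma_g)^2}{S_1(\sigma_g)}\Bigr],\qquad
\rho_g=m_g-\kappa\,(x'_g)^2 .
\]
Define $\tilde\rho_g$ in the same way with $e$ and $f$ exchanged.

\begin{lemma}
\label{lem:oneedge}
The numbers $\rho_g$ and $\tilde\rho_g$ are nonnegative, and
\[
\xi_g\eta_g\;\le\;\frac{2-\kappa}{4(1-\kappa)}\sqrt{\rho_g\tilde\rho_g}.
\]
\end{lemma}

\begin{proof}
Consider the random variable and the event
\[
U=\one_{\{g\in\cC_1\cup\cC_3,\ X_1>\sigma_g\}}
\frac{R_1(\sigma_g)}{S_1(\sigma_g)},\qquad
\cA=\{g\in\cC_1\}\cup\{g\in\cC_3,\ X_2<X_1\}.
\]
By Lemma~\ref{lem:triangle}(i) and \eqref{eq:xrep}, $\E U=x'_g$ and
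$\E[U^2]=m_g$. Thus
\[
\rho_g=(1-\kappa)(\E U)^2+\Var U\ge0 .
\]

We claim that $\xi_g\le\E[U\one_\cA]$. By Lemma~\ref{lem:triangle}(ii), the time
counted by $\xi_g$ is zero unless $g\in\cC_1\cup\cC_3$. If $g\in\cC_1$, its
conditional mean given $\cG$ is $R_1(\sigma_g)=\E[U\one_\cA\mid\cG]$. If
$g\in\cC_3$, condition also on $X_2$ and put $\tau=\sigma_g\vee X_2$. The
conditional mean is then $R_1(\tau)$, whereas
\[
\E[U\one_\cA\mid\cG,X_2]=S_1(\tau)\,\frac{R_1(\sigma_g)}{S_1(\sigma_g)} .
\]
The function
\[
\frac{R_1(t)}{S_1(t)}=\int_0^\infty\frac{S_1(t+s)}{S_1(t)}\,S_3(t+s)\,ds
\]
is nonincreasing, since $S_1$ is log-concave and $S_3$ is nonincreasing. This
proves the claim.

Let $p=\PP(\cA)$ and $\lambda=\kappa/(1-\kappa)$. Then
\[
\xi_g\le p\,\E U+\Cov(U,\one_\cA)\le p\,\E U+\sqrt{p(1-p)\Var U},
\]
and Cauchy--Schwarz gives
\[
\xi_g^2\le\rho_g\Bigl(\frac{p^2}{1-\kappa}+p(1-p)\Bigr)
=\rho_g\,p\,(1+\lambda p).
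\]
The event obtained from $\cA$ by exchanging $e$ and $f$ is disjoint from $\cA$.
The same argument therefore gives
$\eta_g^2\le\tilde\rho_g\,(1-p)(1+\lambda(1-p))$. Multiply the two bounds, and
use
\[
p(1-p)\le\tfrac14,\qquad
(1+\lambda p)\bigl(1+\lambda(1-p)\bigr)\le\bigl(1+\tfrac\lambda2\bigr)^2 .
\]
Since $\frac12(1+\frac\lambda2)=\frac{2-\kappa}{4(1-\kappa)}$, the lemma
follows.
\end{proof}

\subsection{A deterministic inequality}

\begin{lemma}
\label{lem:log3}
Let $(\sigma_j)$ be a finite nonempty family of nonnegative numbers. Put
$S(t)=\exp(-\sum_j(t-\sigma_j)_+)$, $R(t)=\int_t^\infty S(s)\,ds$ and $a=R(0)$.
Then
\[
\sum_j\frac{(a-R(\sigma_j))\,R(\sigma_j)^2}{S(\sigma_j)}\;\le\;\kappa\,a^2 .
\]
\end{lemma}

\begin{proof}
Let $h(t)=\#\{j:\sigma_j\le t\}$, so that $S'=-hS$ almost everywhere and
$R'=-S$. The function $\Phi=(a-R)R^2/S$ tends to $0$ at infinity, because
$R\le S$ for large $t$. Hence $\sum_j\Phi(\sigma_j)=-\int_0^\infty h\Phi'\,dt$.
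With $\theta=hR/S\ge0$, differentiation gives, for almost every $t>0$,
\[
-h\Phi'=S\bigl[\theta\,(2a-3R)-\theta^2(a-R)\bigr]
\le S\,\frac{(2a-3R)_+^2}{4(a-R)} .
\]
Substituting $y=1-R/a$, for which $dy=S\,dt/a$, we get
\[
\sum_j\Phi(\sigma_j)\le a^2\int_{1/3}^1\frac{(3y-1)^2}{4y}\,dy
=\frac{\log3}4\,a^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Apply the triangle construction to $G$. Since
$\PP(D>t\mid\cG)=S_1(t)S_2(t)S_3(t)$, Lemmas~\ref{lem:cov} and
\ref{lem:triangle} give
\[
\Gamma(G)\le\E\int_0^\infty S_1(t)S_2(t)S_3(t)
\sum_{g:\,\sigma_g>t}(\xi_g\eta_g)(G/F_t)\,dt .
\]
By Lemma~\ref{lem:oneedge} and Cauchy--Schwarz,
\begin{equation}
\label{eq:split}
\Gamma(G)\le\frac{2-\kappa}{4(1-\kappa)}\sqrt{I\tilde I},
\qquad
I=\E\int_0^\infty S_1(t)^2S_3(t)\sum_{g:\,\sigma_g>t}\rho_g(G/F_t)\,dt,
\end{equation}
where $\tilde I$ is defined with $S_2$ and $\tilde\rho_g$. Write
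$I=I_1-\kappa I_2$, according to the two terms of $\rho_g$, and put $a=R_1(0)$.
We will show that
\begin{equation}
\label{eq:I}
I_1\le\kappa\,\E[a^2],\qquad I_2\ge\Var a .
\end{equation}

\emph{The bound on $I_1$.} By Lemma~\ref{lem:triangle}(iv), on
$\{\sigma_g>t\}$,
\[
m_g(G/F_t)=\E\Bigl[\one_{\{g\in\cC_1\cup\cC_3\}}
\frac{R_1(\sigma_g)^2}{S_1(t)^2S_3(t)^2}\cdot
\frac{S_1(t)}{S_1(\sigma_g)}\Bigm|\cG_t\Bigr].
\]
Therefore, by Tonelli's theorem,
\[
I_1=\E\sum_{g\in\cC_1\cup\cC_3}\frac{R_1(\sigma_g)^2}{S_1(\sigma_g)}
\int_0^{\sigma_g}\frac{S_1(t)}{S_3(t)}\,dt .
\]
Log-concavity gives $S_3(\sigma)\le S_3(t)S_3(\sigma-t)$ for $0\le t\le\sigma$.
Since $S_1$ and $S_3$ are both nonincreasing, we also have
\[
\int_0^\sigma\bigl(S_1(t)-S_1(\sigma-t)\bigr)
\bigl(S_3(t)-S_3(\sigma-t)\bigr)\,dt\ge0 .
\]
These two facts imply
\[
S_3(\sigma)\int_0^\sigma\frac{S_1(t)}{S_3(t)}\,dt
\le\int_0^\sigma S_1(t)S_3(\sigma-t)\,dt
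\le\int_0^\sigma S_1(t)S_3(t)\,dt=a-R_1(\sigma).
\]
Apply Lemma~\ref{lem:log3} to the times $\sigma_g$ with $g\in\cC_1\cup\cC_3$,
for which $S=S_1S_3$. It gives $I_1\le\kappa\,\E[a^2]$.

\emph{The bound on $I_2$.} By Lemma~\ref{lem:triangle}(iv) and \eqref{eq:xrep},
\[
\E[a\mid\cG_t]=\int_0^tS_1(s)S_3(s)\,ds+S_1(t)S_3(t)\,\alpha'(G/F_t).
\]
This is a bounded martingale of finite variation, running from $\E a$ to $a$.
Hence $\Var a$ is the expected sum of its squared jumps. Each remote edge $g$
joins $F_t$ at rate $1$. By \eqref{eq:xprime}, the martingale then drops by
$S_1(t)S_3(t)\,x'_g(G/F_{t-})$, and it has no other jumps. Since $S_3\le1$,
\[
\Var a=\E\int_0^\infty S_1(t)^2S_3(t)^2\sum_{g:\,\sigma_g>t}x'_g(G/F_t)^2\,dt
\le I_2 .
\]

This proves \eqref{eq:I}. It follows that
$I\le\kappa(\E a)^2=\kappa\,\alpha'(G)^2$, and by symmetry
$\tilde I\le\kappa\,\beta'(G)^2$. Now $c_0=\kappa(2-\kappa)/(4(1-\kappa))$, so
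\eqref{eq:split} and Lemma~\ref{lem:times} give, with $\delta=\delta(G)$,
\[
p_{ef}-p_ep_f\;\le\;c_0\,(p_e-\delta)(p_f-\delta)-\delta^2\;\le\;c_0\,p_ep_f .
\qedhere
\]
\end{proof}

\section{Other graphs, and an explicit example}
\label{sec:examples}

\subsection{Rates and infinite graphs}

We use the bundle symmetry of \cite[\S4]{G}. Replace each edge $g$ by $k_g$
parallel copies, and mark one copy of $e$ and one of $f$. Only the lightest copy
in a bundle can enter the tree. Its weight is exponential with rate $k_g$, and
its identity is uniform and independent of that weight. Compare the new graph
with $G$ under the rates $(k_g)$. The marginals are divided by $k_e$ and $k_f$,
and the joint probability by $k_ek_f$, so the correlation ratio is the same.

\begin{proof}[Proof of Corollary A1]
The bundle construction proves (i) for integer rates, and rescaling gives it for
rational rates. The probability of each ordering of the edges is continuous in
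the rates, so (i) follows in general.

The free and wired minimal spanning forests are weak limits of minimum spanning
trees of finite connected multigraphs. These are obtained from an exhaustion by
discarding the exterior, or by identifying it to one vertex, respectively
\cite{LPS}. Theorem A involves only two edge indicators, so it passes to both
limits.
\end{proof}

\subsection{A lower bound}

Take four \emph{terminals} $v_1,\dots,v_4$ and three \emph{hubs}. Join each hub
to each terminal by two parallel edges. Join $v_1$ to $v_2$, and $v_3$ to $v_4$,
by three parallel edges each. Let $e$ be one copy of $v_1v_2$ and $f$ one copy
of $v_3v_4$. With all multiplicities equal to one, this is the best example
of~\cite{G}.

\begin{proposition}
\label{prop:example}
For this graph, $p_{ef}/(p_ep_f)>1.0049$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:times} and symmetry, the ratio is $\gamma/\alpha^2$, which is
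unaffected by rescaling time. So let each double edge ring at rate $1$, and each
triple edge at rate $r=3/2$. For $s<t$ write $q=\exp(-s)$, $Q=\exp(-t)$,
$\bar q=1-q$ and $\bar Q=1-Q$.

Say that a hub \emph{links} two terminals once its bundles to both have rung.
Call a terminal \emph{isolated} if no hub links it to another terminal. When
there are only three terminals, two of them are disconnected through the hubs
exactly when at least one of the two is isolated. Applying this in $G/f$ gives
\[
\PP(A>s)=q^r\bigl[2(q+\bar qq^3)^3-(q^2+2\bar qq^3)^3\bigr].
\]
We have $e\parallel f$ when neither triple edge has rung and the linked pairs
are exactly $v_1v_3,v_2v_4$ or exactly $v_1v_4,v_2v_3$. By inclusion--exclusion,
\[
\PP\bigl(e\parallel f\text{ in }G(s)\bigr)
=2q^{2r}\bigl(\ell_2^3-2\ell_1^3+\ell_0^3\bigr),\qquad
\ell_j=q^4+4\bar qq^3+j\bar q^2q^2 .
\]
The integral over $s$ of the sum of these two probabilities is $\alpha$.

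Next, $B>t$ means that the bundle $v_3v_4$ has not rung and that $v_3$ or $v_4$
is isolated at time $t$. On this event, $A>s$ means that $v_1$ and $v_2$ are
disconnected at time $s$. Inclusion--exclusion gives
\[
\PP(A>s,\,B>t)=(qQ)^r\bigl(4W_1^3-2W_0^3-W_2^3\bigr),
\]
where
\begin{gather*}
W_1=\bar QQ^3+Q(q+\bar qq^2),\qquad
W_0=\bar QQ^3+Q(q^3+3\bar qq^2),\\
W_2=2\bar QQ^3+Q^2(1-\bar q^2).
\end{gather*}
Here $W_1$ is the probability that a given hub links neither $v_3$ by time $t$
nor $v_1$ by time $s$. For $W_0$, it must also not link $v_2$ by time $s$. For
$W_2$, it links neither $v_3$ nor $v_4$ by time $t$, and does not link $v_1$ to
$v_2$ by time $s$. By symmetry, $\gamma$ is twice the integral of
$\PP(A>s,B>t)$ over $0<s<t$.

Expand the polynomials and integrate term by term, using
\[
\int_0^\infty q^u\,ds=\frac1u,\qquad
\iint_{0<s<t}q^uQ^v\,ds\,dt=\frac1{v(u+v)} .
\]
This gives $\alpha=0.354013\ldots$ and $\gamma=0.125944\ldots$, so that
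$\gamma/\alpha^2>1.0049$.
\end{proof}

As a check, at $r=1$ the same formulas agree numerically with the values
$1123/2730$ and $71479/420420$ obtained in \cite[\S4]{G}.

\subsection{Simple graphs: proof of Theorem B}

\begin{proof}[Proof of Theorem B]
The numerical bounds follow from Theorem A and Proposition~\ref{prop:example}.
For the first assertion, it suffices to approximate the ratio of an arbitrary
free multigraph. Delete its loops, and replace every edge by the same number
$k>1/\varepsilon$ of parallel copies. This preserves the ratio and makes both
marginals smaller than $\varepsilon$.

Now replace each unmarked edge $g=uv$ by a new vertex $u_g$, an edge $u_gv$
carrying the weight of $g$, and $N$ internally disjoint paths of length two from
$u$ to $u_g$ with fresh weights. The new graph is connected, and it is simple
because $e$ and $f$ are not parallel.

With probability tending to $1$ as $N\to\infty$, each of these families contains
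a path whose two edges are lighter than all the old weights. On that event,
Kruskal's algorithm joins every $u_g$ to its $u$ before it examines any old
weight, and it then makes the same decisions about $e$ and $f$ as before. Hence
$p_e$, $p_f$ and $p_{ef}$ converge to their previous values.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{problem}[the optimal constant]
Determine $C_*$, or narrow the interval $(1.0049,\,1.1634)$.
Lemma~\ref{lem:oneedge} treats each edge separately and allows it to fall into
$\cC_1$ or $\cC_2$ with probability $\frac12$ each. In $K_4$, with $e$ and $f$
disjoint, an unmarked edge falls into each of the three classes with probability
$\frac14$. A general inequality forcing this kind of loss would be a natural way
to lower the upper bound.
\end{problem}

\begin{problem}[larger sets of edges]
Let $C_k$ be the supremum of $\PP(e_1,\dots,e_k\in T)/(p_{e_1}\cdots p_{e_k})$
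over all finite connected multigraphs and all $k$-tuples of distinct non-loop
edges. Does $C_k$ grow at most exponentially in $k$?
\end{problem}

\end{document}
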